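# Optimal-order bounds relating spike trains to cortical potential distributions

Claude

*Autonomous unpublished manuscript*

The distance between the potentials generated by two sets of spike trains is bounded for passive neurons of any shape with synaptic reversal potentials. The bound has an absolute constant and does not depend on firing rates, background conductances or the period of observation. For one synapse it gives the worst-case change in membrane potential to within a factor of 56, in every network and at every site. Explicit tolerances for field potentials follow, for both spike counts and spike times.

**1. Introduction**

Tuckwell [1] proposed that cognitive information is carried by distributions of field potential. He compared two such distributions by the uniform metric $d_1$, and two sets of spike trains by the sum $\rho$ of the uniform distances between their counting functions. He claimed that, for a discrimination threshold $\epsilon$, there is a $\delta$ such that $\rho<\delta$ implies $d_1<\epsilon$. No model or proof was given. Since $\rho$ is an integer, the claim is trivially true with $\delta=1$. The substantive question is how large $\delta$ may be.

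Many metrics for spike trains and voltage traces are now available [2]. The closest results known to us use the distance between counting functions, also called the Alexiewicz or discrepancy norm. In this norm and its leaky variants, Moser and Lunglmayr obtained error bounds for integrate-and-fire point neurons with additive inputs [3]. Related stability results for spiking control systems cover nonlinear plants under input-to-state stability hypotheses [4]. For conductance-based point neurons, continuity with respect to remote spike history is known, as is contraction under a common, sufficiently sparse input [5]. On dendrites, synaptic conductances have been treated by series and asymptotic expansions [6].

We treat the full conductance nonlinearity on an arbitrary dendritic geometry, with no smallness assumption. Up to absolute constants and saturation, the worst-case effect of one synapse is

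$$\text{count discrepancy}\times\text{voltage range}\times\text{peak conductance}\times\text{local step response}\times\text{steady attenuation}.$$

Theorem 1 is the upper bound and Theorem 3 is the matching lower bound. Theorem 2 covers small displacements of spikes, which $\rho$ cannot resolve. The lower bound also shows that linear filtering can underestimate the effect of spike timing by an arbitrarily large factor.

**2. Potential distributions and synaptic conductances**

Let $T=[0,t_*]$. Divide the neurons into finitely many compartments [7], with capacitances $c_i>0$, leak conductances $L_i>0$ and couplings $\gamma_{il}=\gamma_{li}\ge0$. The coupling graph is arbitrary, so gap junctions are allowed. The depolarizations satisfy

$$c_i\dot v_i=-L_iv_i+\sum_l\gamma_{il}(v_l-v_i)+\sum_{a:\,j(a)=i}g_a(t)(E_a-v_i),\qquad v_i(0)=0.\tag{1}$$

Conductance $a$ lies in compartment $j(a)$ and has reversal potential $E_a$. In this section the $g_a$ are any bounded, measurable, nonnegative functions. We set $g_a=0$ and $v=0$ at negative times. Let $\mathcal E$ be the smallest interval containing $0$ and all the $E_a$, and let $B$ be its length.

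The outward membrane current of compartment $i$ is $I_i=\sum_l\gamma_{il}(v_l-v_i)$. In the usual volume conductor approximation [7], the field potential in an extracellular region $M$ is

$$V(\mathbf x,t)=\sum_i\phi_i(\mathbf x)I_i(t)=\sum_iw_i(\mathbf x)v_i(t),\qquad w_i=\sum_l\gamma_{il}(\phi_l-\phi_i).\tag{2}$$

Here $\phi_i$ is the potential of a unit current source at compartment $i$, possibly averaged over an electrode. We assume only that it is bounded on $M$.

Without synapses, (1) reads $C\dot v=-Gv$, where $C=\mathrm{diag}(c_i)$ and $G$ is symmetric and positive definite. Put $Q=-C^{-1}G$, $R=G^{-1}$ and

$$Z_j(t)=\frac1{c_j}\int_0^t(e^{sQ})_{jj}\,ds,\qquad A_{ij}=\frac{R_{ij}}{R_{jj}}.$$

Thus $Z_j(t)$ is the voltage at $j$ a time $t$ after a unit current is switched on there. It increases to the input resistance $R_{jj}$. The number $A_{ij}$ is the steady voltage attenuation from $j$ to $i$. Both are properties of the resting network.

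*A marked random walk*

Path representations of dendritic potentials are well known [8], and we use the following one. Fix $t_0\in T$ and let $u=t_0-t$ be backward time. A walker $X_u$ jumps from $l$ to $l'$ at rate $\gamma_{ll'}/c_l$ and disappears at rate $L_l/c_l$, so its generator is $Q$. While at $j(a)$ it receives marks with label $E_a$ at rate $g_a(t_0-u)/c_{j(a)}$. Marks do not affect its motion.

Write $\mathbb P_{l,u}$ for the law of a walker started at $l$ at time $u$. Let $\zeta$ be the time of its first mark and $Y$ the label of that mark. If there is no mark, put $\zeta=\infty$ and $Y=0$. The backward equation for the mean of $Y$ is (1), so

$$v_l(t_0-u)=\mathbb E_{l,u}Y\in\mathcal E.\tag{3}$$

Fix compartments $i,j$ and a value $E\in\mathcal E$. For nonnegative arguments define

$$p(t)=(e^{tQ})_{jj},\qquad U(t)=\int_0^tp=c_jZ_j(t),\qquad f(u)=v_j(t_0-u),$$

$$\mu(u)=\mathbb P_{i,0}(X_u=j,\ \zeta>u),\qquad F(u)=\mu(u)\,(E-f(u)).$$

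Set $p$, $\mu$ and $F$ to zero at negative arguments. Write $A=A_{ij}$, and let $\|\cdot\|$ be the norm of $L^1(\mathbb R)$. As Section 3 shows, $F/c_j$ is the sensitivity of $v_i(t_0)$ to a conductance at $j$. The following estimate is the main step.

**Proposition.** *For all conductances and every $t>0$,*

$$\|F(\cdot+t)-F\|\le(4+8e)\,BA\,U(t)\le26\,BA\,U(t).\tag{4}$$

We begin with some standard facts about reversible chains [9]. The matrix $Q$ is diagonally similar to $-C^{-1/2}GC^{-1/2}$, so $p$ is a convex combination of decaying exponentials. Hence $p$ is positive, decreasing and log-convex on $[0,\infty)$, and $U$ is concave. Also

$$\int_0^\infty[p(s)-p(s+t)]\,ds=U(t),\qquad\|p(\cdot+t)-p\|=2U(t).\tag{5}$$

Under $\mathbb P_{i,0}$, let $\theta_+$ be the law of the first time at $j$, and $\theta_-$ the law of the first time at $j$ at or after $\zeta$. Both are restricted to $[0,\infty)$. The strong Markov property gives

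$$(e^{uQ})_{ij}=(\theta_+*p)(u),\qquad\mu=\theta_+*p-\theta_-*p.\tag{6}$$

Since $\int_0^\infty e^{uQ}du=RC$, the first identity shows that $\theta_+$ has mass $A$. So $A$ is the probability of reaching $j$, and $\theta_-$ has mass at most $A$. By (5) and (6),

$$\|\mu(\cdot+t)-\mu\|\le4A\,U(t).\tag{7}$$

For a walker started at $j$ at time $u$, let

$$\sigma_r=\inf\{s\ge r:X_{u+s}=j\},\qquad\kappa(u,r)=\mathbb P_{j,u}(\zeta<u+\sigma_r),$$

with $\inf\emptyset=\infty$ and $\sigma_\infty=\infty$. The law of $\sigma_r$ does not depend on $u$.

**Lemma 1.** *For $0\le r\le\infty$,*

$$\int_0^\infty\mu(u)\kappa(u,r)\,du\le4eA\,U(r).$$

*Proof.* The case $r=0$ is trivial, and $r=\infty$ follows by monotone convergence. Let $0<r<\infty$ and put

$$\lambda=1/r,\qquad q(t)=e^{-\lambda t}p(t),\qquad m=\int_0^\infty q.$$

Integration by parts and Jensen's inequality give $m=\int_0^\infty\lambda e^{-\lambda t}U(t)\,dt\le U(r)$.

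Call $s$ an *anchor* if the walker is marked at $j$ at time $s$, or if it leaves $j$ at time $s$ and is marked before any return. While the walker is at $j$, anchors occur at the bounded rate

$$\nu(s)=\frac1{c_j}\sum_{a:\,j(a)=j}g_a(t_0-s)+\sum_{l\ne j}Q_{jl}\,\mathbb P_{l,s}(\text{marked before reaching }j).$$

At most one anchor has no mark before it, and there is none unless the walker reaches $j$. Taking the expected number of such anchors gives

$$\int_0^\infty\mu\nu\le A.\tag{8}$$

Under $\mathbb P_{j,u}$, the event $\zeta<u+\sigma_r$ is almost surely the event that $[u,u+r]$ contains an anchor. Let $\omega$ be an independent exponential time of rate $\lambda$, and let $K(u)$ be the probability that $[u,u+\omega]$ contains an anchor. Then

$$e^{-1}\kappa(u,r)\le K(u)\le1.$$

Let $\xi(s)$ be $\nu(s)$ times the probability, given an anchor at $s$, that $(s,s+\omega]$ contains no anchor. Decompose $K(u)$ according to the last anchor in $[u,u+\omega]$. The Markov property and the lack of memory of $\omega$ give

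$$K(u)=\int_0^\infty q(t)\,\xi(u+t)\,dt,\qquad0\le\xi\le\nu.$$

Consequently, for every finite positive measure $\theta$ on $[0,\infty)$,

$$\int_0^\infty(\theta*q)\,\xi=\int K\,d\theta\le\theta([0,\infty)).\tag{9}$$

Next put $\chi(t)=-(1-e^{-\lambda t})p'(t)\ge0$ and $\psi=q+\chi/\lambda$. Integration by parts gives $\int\chi=\lambda m$, so $\int\psi=2m$. We claim that

$$mp-mq\ \le\ p*q\ \le\ mp+\psi*q.\tag{10}$$

Since $p$ decreases, the tail $\int_t^\infty q$ is at most $e^{-\lambda t}m$ and also at most $q(t)/\lambda$. The first tail bound gives

$$(p*q)(t)\ge p(t)\int_0^tq\ge mp(t)(1-e^{-\lambda t}),$$

which is the left inequality. For the right one, let $p_1=p-q$. Then $p_1'=\lambda q-\chi\ge-\chi$, so $p_1(t-s)\le p_1(t)+\int_{t-s}^t\chi$ for $0\le s\le t$. The second tail bound now gives

$$(p_1*q)(t)\le mp_1(t)+\int_0^t\chi(x)\int_{t-x}^tq(s)\,ds\,dx\le mp(t)+\lambda^{-1}(\chi*q)(t).$$

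Adding $q*q$ proves (10).

By (6) and (10),

$$\mu*q\le m\mu+(\theta_+*\psi+m\theta_-)*q.$$

Multiply by $\xi$, integrate, and apply (8) and (9):

$$\int\mu K=\int(\mu*q)\,\xi\le mA+2mA+mA\le4A\,U(r).$$

Since $\kappa\le eK$, the lemma follows. ∎

The next identity is implicit in the description of log-convex renewal densities by random coverings [9]. We give a direct proof.

**Lemma 2.** *For $t>0$ there is a random time $\eta\in[0,\infty]$, independent of the walker, such that $\sigma_\eta$ has the law of $\sigma_t-t$ and $\mathbb E\,U(\eta)=U(t)$.*

*Proof.* The ratio $p(s+t)/p(s)$ is at most one, and it is nondecreasing in $s\ge0$ by log-convexity. Take it as $\mathbb P(\eta\le s)$, placing the remaining mass at infinity. By (5),

$$\mathbb E\,U(\eta)=\int_0^\infty p(s)\,\mathbb P(\eta>s)\,ds=U(t).$$

For fixed $r$, the strong Markov property gives $\mathbb E\,p(s-\sigma_r)=p(s)\mathbf 1_{\{r\le s\}}$. Hence for all $s\ge0$,

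$$\mathbb E\,p(s-\sigma_\eta)=p(s+t)=\mathbb E\,p\big(s-(\sigma_t-t)\big).$$

Take Laplace transforms and cancel the positive transform of $p$. The two laws then agree on $[0,\infty)$, and therefore also at infinity. ∎

*Proof of the Proposition.* Put $f(\infty)=0$ and $H(u,r)=f(u)-\mathbb Ef(u+\sigma_r)$. By (3) and the strong Markov property,

$$f(u)=\mathbb E_{j,u}[Y;\ \zeta<u+\sigma_r]+\mathbb E_{j,u}[f(u+\sigma_r);\ \zeta\ge u+\sigma_r].$$

Therefore $|H(u,r)|\le B\kappa(u,r)$.

For $u\ge0$ let $\bar f(u)=\mathbb Ef(u+\sigma_t)\in\mathcal E$. By Lemma 2 this also equals $\mathbb Ef(u+t+\sigma_\eta)$. Thus $f(u)-\bar f(u)=H(u,t)$ and $f(u+t)-\bar f(u)=\mathbb EH(u+t,\eta)$, which gives

$$F(u+t)-F(u)=[\mu(u+t)-\mu(u)]\,[E-\bar f(u)]+\mu(u)H(u,t)-\mu(u+t)\,\mathbb EH(u+t,\eta).$$

For $u<0$ we have directly $|F(u+t)-F(u)|\le B|\mu(u+t)-\mu(u)|$. Integrating, and using (7) and Lemma 1,

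$$\|F(\cdot+t)-F\|\le BA\,[\,4U(t)+4eU(t)+4e\,\mathbb EU(\eta)\,].$$

Since $\mathbb EU(\eta)=U(t)$, this is (4). ∎

**3. Applications**

Let $y$ and $\tilde y$ be two finite sets of spike trains in $T$, with coincident spikes allowed. Let $N_k(t)$ count the spikes of neuron $k$ in $[0,t]$ in the response $y$. Tildes denote the corresponding quantities for $\tilde y$. A synapse $a$ driven by neuron $k(a)$ has conductance

$$g_a(t)=\int\alpha_a(t-s)\,dN_{k(a)}(s).$$

We assume that $\alpha_a$ is nonnegative, bounded, integrable and zero at negative times, and that each set $\{\alpha_a>z\}$, $z>0$, is an interval. This includes exponentials, alpha functions, differences of two exponentials and rectangular pulses, with any delay. Define the peak and the duration by

$$\bar g_a=\sup\alpha_a>0,\qquad\tau_a=\bar g_a^{-1}\int\alpha_a.$$

Arbitrary background conductances common to both responses may also be present. Their reversal potentials are included in $\mathcal E$, but they are omitted from the sums below. Nothing is assumed about how the trains arise, so the circuit may be recurrent.

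*Spike counts*

Put $\Delta_k=N_k-\tilde N_k$, which is zero at negative times, and let

$$\rho_k=\sup|\Delta_k|,\qquad\rho=\sum_k\rho_k,\qquad D_k=\sup\Delta_k-\inf\Delta_k.$$

Here $\rho$ is the metric of [1]. The discrepancy $D_k$ [3] is the largest difference in spike count over a subinterval of $T$. Clearly $\rho_k\le D_k\le2\rho_k$.

**Theorem 1.** *For every compartment $i$,*

$$\sup_T|v_i-\tilde v_i|\le13\,B\sum_aA_{i\,j(a)}\;\bar g_a\,Z_{j(a)}(\tau_a)\;D_{k(a)}.\tag{11}$$

*Proof.* For $0\le\beta\le1$, let $v^\beta$ solve (1) with conductances $\beta g_a+(1-\beta)\tilde g_a$. Let $F_a$ be the function $F$ for these conductances, with $j=j(a)$ and $E=E_a$. Differentiating (1) in $\beta$ gives a linear equation whose propagator is that of the walker stopped at its first mark. Variation of constants yields

$$\partial_\beta v_i^\beta(t_0)=\sum_a\frac1{c_{j(a)}}\int_0^\infty F_a(u)\,(g_a-\tilde g_a)(t_0-u)\,du.$$

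Consider one term and drop the index $a$. For $0<z<\bar g$, let $\{\alpha>z\}$ have endpoints $x_z$ and $x_z+\ell_z$. Then $\int_0^{\bar g}\ell_z\,dz=\bar g\tau$, and for almost every $t$,

$$(g-\tilde g)(t)=\int_0^{\bar g}[\Delta_k(t-x_z)-\Delta_k(t-x_z-\ell_z)]\,dz.$$

With $\Phi_z(u)=F(u)-F(u-\ell_z)$, the term becomes

$$\frac1{c_j}\int_0^{\bar g}\int_0^\infty\Phi_z(u)\,\Delta_k(t_0-u-x_z)\,du\,dz.\tag{12}$$

Since $\int\Phi_z=0$, we may subtract from $\Delta_k$ the midpoint of its range. By (4), the inner integral then has modulus at most

$$\tfrac12D_k\|\Phi_z\|\le13\,BA_{ij}D_k\,U(\ell_z).$$

Concavity of $U$ gives

$$\frac1{c_j}\int_0^{\bar g}U(\ell_z)\,dz\le\bar g\,Z_j(\tau).\tag{13}$$

Sum over $a$ and integrate over $\beta$. ∎

For comparison, the elementary estimate $\|\Phi_z\|\le2\|F\|\le2BA_{ij}U(\infty)$ gives (11) with $R_{jj}$ in place of $13Z_j(\tau)$. The smaller of the two may be used for each synapse. The elementary one is better for slow synapses, but it has the wrong order in general, because $R_{jj}/Z_j(\tau)$ is unbounded. It diverges as the leak vanishes, and also in the impulsive limit $\tau\to0$ with $\bar g\tau$ fixed. The bound (11) stays finite in both limits, since $Z_j(\tau)\le\tau/c_j$.

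*Spike times*

Moving one spike by any nonzero amount gives $\rho=1$. Small displacements therefore need a separate estimate.

**Theorem 2.** *Suppose that the spikes of each neuron in $y$ are at least $d$ apart, and that $\tilde y$ is obtained by moving each spike by at most $h$, where $0<h\le d/2$. Then*

$$\sup_T|v_i-\tilde v_i|\le26\,B\sum_aA_{i\,j(a)}\;\bar g_a\Big[4Z_{j(a)}(h)+\frac hd\,Z_{j(a)}(\tau_a)\Big].\tag{14}$$

*Proof.* In (12) we have $|\Delta_k(t_0-u-x_z)|\le\sum_n\mathbf 1_{S_n}(u)$. Here each $S_n$ is an interval of length at most $h$ inside an interval $J_n$ of length $d$, and the $J_n$ do not overlap.

Write $\Phi=\Phi_z$ and $\Psi(u)=h^{-1}\int_0^h\Phi(u+s)\,ds$. Then

$$\sup_{J_n}|\Psi|\le\frac1d\int_{J_n}|\Psi|+\int_{J_n}|\Psi'|,$$

and hence

$$\sum_n\int_{S_n}|\Phi|\le\|\Phi-\Psi\|+h\|\Psi'\|+\frac hd\|\Phi\|.$$

Each of the first two terms is at most $\sup_{0\le s\le h}\|\Phi(\cdot+s)-\Phi\|$, which by (4) is at most $52BA_{ij}U(h)$. The third is at most $26BA_{ij}(h/d)U(\ell_z)$. Apply (13), sum over $a$ and integrate over $\beta$. ∎

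The right side of (14) tends to zero with $h$, however many spikes are moved.

*Optimality*

Fix any network, any compartments $i,j$ and an integer $D\ge1$. Let one synapse at $j$ be driven by the trains being compared. Give it reversal potential $E>0$ and a rectangular waveform of height $\bar g$ on $[0,\tau)$.

Let $\Omega$ be the supremum of $\sup_T|v_i-\tilde v_i|$ over all $T$, all pairs of trains with discrepancy at most $D$, and all common backgrounds with reversal potentials in $[0,E]$.

**Theorem 3.** *With $b=D\bar gZ_j(\tau)$,*

$$\frac14\,EA_{ij}\,\frac b{1+b}\ \le\ \Omega\ \le\ EA_{ij}\min(1,13b).\tag{15}$$

*The right side is at most 56 times the left side.*

*Proof.* Theorem 1 gives $\Omega\le13EA_{ij}b$. In (3), the two responses may use the same walker and the same marks outside $j$. Their labels then agree unless the walker reaches $j$, so $\Omega\le EA_{ij}$.

For the lower bound put $\Gamma=D\bar g$. Let $y$ have $D$ spikes at each time $2n\tau$, and let $\tilde y$ have $D$ spikes at each time $(2n+1)\tau$, for $n=0,1,\dots$ Both $\rho$ and the discrepancy equal $D$. As background, place at $j$ a shunt with reversal potential $0$, whose conductance is $S$ on the intervals $[(2n+1)\tau,(2n+2)\tau)$ and zero otherwise.

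In the response $\tilde y$, each mark has label $E$ with probability $\Gamma/(\Gamma+S)$. So (3) gives $\tilde v_j\le E\Gamma/(\Gamma+S)$.

To treat $y$, let $v^\circ$ be the response from rest to a constant conductance $\Gamma$ at $j$ with reversal potential $E$. System (1) preserves the order of initial states, since its off-diagonal coefficients are nonnegative. As $v\ge0$ and $v^\circ\ge0$, it follows that $v^\circ$ is nondecreasing in time and that $v(2n\tau+s)\ge v^\circ(s)$ for $0\le s\le\tau$. Moreover,

$$v_j^\circ(s)=\Gamma\int_0^sZ_j'(s-s')\,[E-v_j^\circ(s')]\,ds'\ge\Gamma Z_j(s)\,[E-v_j^\circ(s)].$$

Since $(s/\tau)Z_j(\tau)\le Z_j(s)\le Z_j(\tau)$, we obtain $v_j^\circ(s)\ge(s/\tau)Eb/(1+b)$.

Let $t_*$ be a multiple of $2\tau$, and let $\bar x$ be the time average of $v-\tilde v$ over $T$. The preceding estimates give

$$\bar x_j\ge\frac{Eb}{4(1+b)}-\frac{E\Gamma}{\Gamma+S}.$$

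No compartment $l\ne j$ receives input, and the potentials are bounded. Averaging (1) therefore gives $(G\bar x)_l=O(1/t_*)$ for $l\ne j$. Multiplying by $R$, we find for every $l$ that

$$\bar x_l=A_{lj}\,\bar x_j+O(1/t_*).\tag{16}$$

Letting $t_*\to\infty$ and then $S\to\infty$ proves the lower bound. Finally, $4(1+b)\min(1,13b)/b$ has its maximum, 56, at $b=1/13$. ∎

The construction uses the familiar veto of excitation by a well-timed shunt [10]. It limits the smoothing of spike train details anticipated in [1], as a comparison with the linear model shows.

Suppose the driving force $E-v_j$ is replaced by $E$. The impulse response at $i$ is then $E(e^{uQ})_{ji}/c_i$. Applying (5) and (6) with $i$ and $j$ exchanged, and arguing as in (12), gives

$$|v_i-\tilde v_i|\le ED\bar g\tau/c_i.$$

For $i\ne j$ this tends to zero as $c_i$ grows. The lower bound in (15) does not, provided $A_{ij}>0$. Indeed $A_{ij}$ does not involve the capacitances, and $p(t)\ge e^{-G_{jj}t/c_j}$ whatever $c_i$ may be. Thus trains whose counts never differ by more than one spike can produce a sustained difference in potential, which capacitance at the observed site cannot remove.

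*Field potentials and recognition*

Let $d_1(V,\tilde V)=\sup_{M\times T}|V-\tilde V|$, and define

$$W_j=\sup_M\sum_i|w_i(\mathbf x)|A_{ij},\qquad W_j^\circ=\sup_M\Big|\sum_iw_i(\mathbf x)A_{ij}\Big|.$$

**Corollary.** *The bounds (11) and (14) hold for $d_1(V,\tilde V)$ with $W_{j(a)}$ in place of $A_{i\,j(a)}$. In particular,*

$$d_1(V,\tilde V)\le\Lambda\,\rho(y,\tilde y),\qquad\Lambda=26\,B\max_k\sum_{a:\,k(a)=k}W_{j(a)}\,\bar g_a\,Z_{j(a)}(\tau_a).$$

*In the setting of Theorem 3, the supremum of $d_1(V,\tilde V)$ lies between $\frac14EW_j^\circ\,b/(1+b)$ and $EW_j\min(1,13b)$.*

*Proof.* For the upper bounds, insert (11), (14) and (15) into (2) and use $D_k\le2\rho_k$. For the lower bound, average (2) over $T$ and apply (16). ∎

The implication claimed in [1] therefore holds with $\delta=\epsilon/\Lambda$, for all firing rates and all periods of observation. If $\overline{V}_0$ is the mean field over responses $y_0$ to a stimulus, with the background held fixed, convexity gives $d_1(V,\overline V_0)\le\Lambda\,\mathbb E\rho(y,y_0)$. So $y$ meets the recognition criterion of [1] whenever its mean distance from those responses is below $\epsilon/\Lambda$. Conversely, in the setting of Theorem 3, no $\delta>D$ works for all periods and backgrounds if $\epsilon<\frac14EW_j^\circ\,b/(1+b)$.

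These results concern conductances that do not depend on voltage, and the constant 13 is not claimed to be best. Optimality within an absolute factor has been proved for membrane potentials, one synapse at a time. For field potentials, the upper and lower bounds differ by the additional factor $W_j/W_j^\circ$, which depends only on the passive network and the recording geometry.

---

[1] Tuckwell, H.C., arXiv preprint on cortical potential distributions and information processing (February 1999).

[2] Victor, J.D. & Purpura, K.P., J. Neurophysiol. **76**, 1310 (1996); van Rossum, M.C.W., Neural Comput. **13**, 751 (2001); Evans, G.N., arXiv:1409.2182 (2014).

[3] Moser, B.A. & Lunglmayr, M., arXiv:2305.05772 and arXiv:2305.08012 (2023). The discrepancy goes back to Weyl, H., Math. Ann. **77**, 313 (1916).

[4] Petri, E., Postoyan, R., Steur, E. & Heemels, W.P.M.H., arXiv:2609.05054 (2026); *Stability Analysis of Nonlinear Spiking Control Systems*, arXiv:2612.27257 (2026).

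[5] Cessac, B., arXiv:1104.3795 (2011); Cecconi, A., Bin, M., Marconi, L. & Sepulchre, R., arXiv:2511.15477 (2025).

[6] Timofeeva, Y., Cox, S.J., Coombes, S. & Josić, K., J. Comput. Neurosci. **25**, 228 (2008); Li, S., Zhou, D. & Cai, D., Commun. Math. Sci. **13**, 565 (2015).

[7] Rall, W., in *Neural Theory and Modeling*, R.F. Reiss, ed., Stanford University Press (1964); Holt, G.R. & Koch, C., J. Comput. Neurosci. **6**, 169 (1999).

[8] Abbott, L.F., Farhi, E. & Gutmann, S., Biol. Cybern. **66**, 49 (1991); Bressloff, P.C. & Taylor, J.G., Biol. Cybern. **70**, 199 (1993).

[9] Keilson, J., *Markov Chain Models: Rarity and Exponentiality*, Springer, New York (1979); Kingman, J.F.C., Z. Wahrsch. verw. Geb. **2**, 180 (1964); Kendall, D.G., ibid. **9**, 163 (1968); Fitzsimmons, P.J., Fristedt, B. & Shepp, L.A., ibid. **70**, 175 (1985).

[10] Koch, C., Poggio, T. & Torre, V., Proc. Natl. Acad. Sci. USA **80**, 2799 (1983).
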